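\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{observation}{Observation}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{\bf $(3,1)^*$-choosability of planar graphs\\ without intersecting triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(k,d)^*$-choosable if, whenever each vertex is given a list of $k$ colors, the vertices can be colored from their lists so that each shares its color with at most $d$ neighbors. \v{S}krekovski showed in 1999 that triangle-free planar graphs are $(3,1)^*$-choosable, and Xu and Zhang asked in 2007 whether it is enough to forbid triangles with a common edge. The known partial answers restrict other short cycles as well.

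We prove that every planar graph whose triangles are pairwise vertex-disjoint is $(3,1)^*$-choosable, with no condition on any longer cycle. This determines the least distance between triangles that guarantees $(3,1)^*$-choosability: it is $1$. The result persists when the outer vertices lying in no triangle have only two colors and one outer vertex is precolored. The question of Xu and Zhang remains open for triangles that share a single vertex.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Two cycles are \emph{adjacent} if they share an edge and \emph{intersecting} if they share a vertex. A \emph{triangle} is any $3$-cycle, facial or not.

Let $L$ assign a list $L(v)$ of colors to each vertex of a graph $G$. An \emph{$(L,d)^*$-coloring} chooses a color from each list so that every vertex has at most $d$ neighbors of its own color. If such a coloring exists whenever all lists have size at least $k$, then $G$ is \emph{$(k,d)^*$-choosable}.

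This notion is due to Eaton and Hull \cite{EH} and to \v{S}krekovski \cite{S1}, who both showed that planar graphs are $(3,2)^*$-choosable. Cushing and Kierstead \cite{CK} showed that they are also $(4,1)^*$-choosable. On the other hand, Cowen, Cowen and Woodall \cite{CCW} found planar graphs that are not $(3,1)^*$-choosable, even with identical lists. The problem is therefore to decide which planar graphs are.

The basic positive result is the Gr\"otzsch-type theorem of \v{S}krekovski \cite{S2}: triangle-free planar graphs are $(3,1)^*$-choosable. It has been strengthened several times. Hendrey and Wood \cite{HW} reached the same conclusion for all graphs of maximum average degree less than $4$. R.~Xu and Zhu \cite{XuZhu} decomposed every triangle-free planar graph into a $2$-degenerate graph and a matching, and Laso\'n, Bosek, Gutowski and Przyby{\l}o \cite{LBGP} did so for every union of two forests. All these results concern graphs with fewer than $2|V(G)|$ edges. Triangles allow a planar graph to exceed this bound, and B.~Xu and Zhang \cite{XZ} raised the following problem.

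\begin{question}\label{Q}
Are all planar graphs with no two adjacent triangles $(3,1)^*$-choosable?
\end{question}

Several partial answers are known. Lih et al.\ \cite{LSWZ} and Dong and Xu \cite{DX} treated planar graphs with no $4$-cycle and no $l$-cycle, for each $l\in\{5,\dots,9\}$. Chen and Raspaud \cite{CR} only required that no $4$-cycle be adjacent to a $3$-cycle or a $4$-cycle. Chen, Raspaud and Wang \cite{CRW} answered Question~\ref{Q} for graphs without $6$-cycles. Each of these theorems restricts cycles other than triangles. Our main result does not.

\begin{theorem}\label{main}
Every planar graph without intersecting triangles is $(3,1)^*$-choosable.
\end{theorem}

Neither parameter can be lowered, even for triangle-free planar graphs. Voigt \cite{V} constructed one that is not $(3,0)^*$-choosable. Also, $K_{2,8d+4}$ is not $(2,d)^*$-choosable: give the lists $\{1,2\}$ and $\{3,4\}$ to the small side, and each list $\{a,b\}$ with $a\in\{1,2\}$, $b\in\{3,4\}$ to $2d+1$ vertices of the large side. Together with the examples in \cite{CCW}, Theorem~\ref{main} settles the analogue, for $(3,1)^*$-choosability, of Havel's problem on distant triangles.

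\begin{corollary}
Let $D\ge 0$ be an integer. All planar graphs whose triangles are pairwise at distance at least $D$ are $(3,1)^*$-choosable if and only if $D\ge1$.
\end{corollary}

We obtain Theorem~\ref{main} in the following stronger form.

\begin{theorem}\label{ext}
Let $G$ be a plane graph without intersecting triangles, and let $z$ be a vertex of its outer face. Suppose that $|L(z)|\ge1$, that $|L(v)|\ge2$ for every other vertex $v$ of the outer face that lies in no triangle, and that $|L(v)|\ge3$ for all remaining vertices. Then $G$ has an $(L,1)^*$-coloring in which no neighbor of $z$ has the color of $z$.
\end{theorem}

Theorem~\ref{main} falls short of a full answer to Question~\ref{Q}. It contains the theorem of \cite{S2}, but it is incomparable with those of \cite{CR,CRW}, which allow two triangles to share a vertex.

The proof is self-contained and combines two known techniques. Shorter lists on the outer face go back to Thomassen \cite{T} and were used for this problem in \cite{S2,XuZhu}. Potentials of critical graphs with vertex capacities come from work on sparse defective colorings, such as \cite{BKY,KX}. The new ingredient is a potential that is read off the outer face, together with an inequality (Lemma~\ref{peel}) that takes the place of the usual analysis of separating paths.

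\section{Notation}

Let $H$ be a plane graph. A vertex is \emph{outer} if it is incident with the unbounded face, and \emph{inner} otherwise. It is \emph{plain} in $H$ if it lies in no triangle of $H$. Induced subgraphs inherit the drawing of $H$, so an outer vertex remains outer in each of them that contains it. A vertex set is \emph{connected} if it induces a connected graph. For connected $H$, we write $d(f)$ for the length of the boundary walk of a face $f$, and $d_0(H)$ for that of the unbounded face. In particular $d_0(K_1)=0$.

\begin{definition}
{\em An \emph{instance} $(H,c)$ consists of a plane graph $H$ without intersecting triangles and a \emph{capacity} $c(v,\alpha)\in\{0,1,2\}$ for each vertex $v$ and color $\alpha$. With
$$L(v)=\{\alpha: c(v,\alpha)>0\},\qquad \tau(v)=\sum_\alpha c(v,\alpha),$$
we require that $|L(v)|\le3$ for all $v$, and that $\tau(v)=6$ for every inner vertex $v$.

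A \emph{$c$-coloring} is a map $\pi$ such that each vertex $v$ has fewer than $c(v,\pi(v))$ neighbors of color $\pi(v)$. The instance is \emph{critical} if $H$ has no $c$-coloring but every proper induced subgraph of $H$ has one.}
\end{definition}

Every instance without a $c$-coloring contains a critical one as an induced subgraph. A critical instance is connected. If it has at least two vertices, then $1\le|L(v)|\le d(v)$ for every vertex $v$.

The \emph{type} of a vertex is the triple of its three largest capacities, in non-increasing order. A vertex is \emph{saturated} if none of its capacities equals $2$. A triangle is \emph{weak} if it has a vertex $v$ with $|L(v)|\le2$.

\begin{definition}
{\em Let $(H,c)$ be a connected instance with $p$ outer plain vertices and $h$ weak triangles. Its \emph{potential} is
\begin{equation}\label{rho}
\rho(H,c)=4+d_0(H)+p+h-\sum_{v\in V(H)}\bigl(6-\tau(v)\bigr).
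\end{equation}}
\end{definition}

A single vertex $v$ has potential $\tau(v)-1$. Lowering capacities of outer vertices by a total of $k$ decreases the potential by at most $k$.

We also need a second formula for $\rho$. Let $H$ have $t$ triangles and $i$ inner plain vertices, so that $|V(H)|=i+p+3t$. Euler's formula gives
$$4|V(H)|-2|E(H)|=4+d_0(H)+\sum_f(d(f)-4),$$
where $f$ ranges over the bounded faces. Hence
\begin{equation}\label{rho2}
\rho(H,c)=\sum_{v}(\tau(v)-1)-2|E(H)|-\mu(H,c),\qquad
\mu(H,c)=i+\sum_f(d(f)-4)+3t-h .
\end{equation}

Let $X$ be a connected vertex set of a connected instance $(H,c)$. Its \emph{closure} $\cl(X)$ consists of $X$ and all vertices lying in bounded faces of $H[X]$. We call $X$ \emph{closed} if $\cl(X)=X$. The closure is connected and closed. If $X$ is closed, then every bounded face of $H[X]$ is a face of $H$.

\begin{observation}\label{closure}
Let $(H[X],c')$ be an instance, and extend $c'$ to $\cl(X)$ by the capacities $c$. Then $\rho(H[\cl(X)],c')\le\rho(H[X],c')$.
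\end{observation}

\proof The unbounded face does not change, and the added vertices have $\tau=6$. Each new weak triangle contains an outer vertex that was plain in $H[X]$. So $p+h$ does not increase, and the other terms of (\ref{rho}) are unchanged. \qed

\section{Proof of Theorems \ref{main} and \ref{ext}}

Both theorems follow from a bound on critical instances.

\begin{theorem}\label{crit}
Every critical instance has potential at most $-1$.
\end{theorem}

To deduce Theorem~\ref{ext}, shorten the lists to the stated sizes. Give capacity $1$ to the color of $z$ and capacity $2$ to every color in the other lists. If the required coloring does not exist, there is a critical induced subgraph $H$, and it has at least two vertices. Then $d_0(H)$ is at least the number of outer vertices of $H$. Thus each outer vertex other than $z$ contributes at least $0$ to (\ref{rho}). If $z\in V(H)$, then $z$ is either plain or in a weak triangle, so it contributes at least $1+1-5=-3$. The potential of $H$ is therefore at least $1$, contrary to Theorem~\ref{crit}. Theorem~\ref{main} is a special case of Theorem~\ref{ext}.

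From now on, $(G,c)$ is a counterexample to Theorem~\ref{crit} with as few vertices as possible, and $V=V(G)$. Thus $(G,c)$ is critical and $\rho(G,c)\ge0$. A critical instance with one vertex has potential $-1$, so $|V|\ge2$. For a connected set $X\subseteq V$ we write $\rho(X)=\rho(G[X],c)$. Words such as outer, plain, saturated and weak refer to $(G,c)$ unless we say otherwise.

\subsection{Peelings of $G$}

Let $S$ be a closed connected set containing an outer vertex. A \emph{peeling from $S$} is a partition of $V$ into \emph{parts} $Y_0=S,Y_1,\dots,Y_m$, constructed as follows. Put $U_j=Y_0\cup\dots\cup Y_j$ and $c_0=c$. As long as $U_{j-1}\ne V$, we perform step $j$.

Choose a $c$-coloring $\pi$ of $G[U_{j-1}]$, which exists because $G$ is critical. For $u\notin U_{j-1}$, put $c_j(u,\alpha)=0$ if $u$ has a neighbor of color $\alpha$ in $U_{j-1}$, and $c_j(u,\alpha)=c(u,\alpha)$ otherwise.

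We allow one modification. Suppose that a vertex $v\in U_{j-1}$ has a color $\alpha=\pi(v)$ with $c(v,\alpha)=2$, and that no neighbor of $v$ in $U_{j-1}$ has color $\alpha$. Then $v$ may make an \emph{offer} to a set $K$ of pairwise adjacent neighbors of $v$ outside $U_{j-1}$. This means that we put
$$c_j(u,\alpha)=\max\{c(u,\alpha)-1,\,0\}$$
for each $u\in K$ whose only neighbor of color $\alpha$ in $U_{j-1}$ is $v$. At most one vertex makes an offer in each step, and no offer is made unless we say so.

The set $U_{j-1}$ is connected and contains an outer vertex, so all its neighbors are outer in $G-U_{j-1}$. Hence $(G-U_{j-1},c_j)$ is an instance. A $c_j$-coloring of it would combine with $\pi$ to give a $c$-coloring of $G$. This remains true with an offer, because at most one vertex of $K$ can receive $\alpha$, and that vertex has no neighbor of color $\alpha$ other than $v$.

So there is a set $X_j\subseteq V\setminus U_{j-1}$ such that $(G[X_j],c_j)$ is critical. It contains a neighbor of $U_{j-1}$, since $G[X_j]$ has a $c$-coloring. We put $Y_j=\cl(X_j)$. As $U_{j-1}$ lies in the unbounded face of $G[X_j]$, the set $Y_j$ is disjoint from $U_{j-1}$, and $U_j$ is connected. The minimality of $G$ and Observation~\ref{closure} give
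\begin{equation}\label{part}
\rho(G[Y_j],c_j)\le-1\qquad(j\ge1).
\end{equation}

Fix a peeling. For $u\in Y_j$, let $d^-(u)$ be the number of neighbors of $u$ in earlier parts, and let $\tau_j(u)=\sum_\alpha c_j(u,\alpha)$. Define
$$\sigma(u)=2d^-(u)-\bigl(\tau(u)-\tau_j(u)\bigr)\ge0,\qquad \sigma=\sum_{u\in V}\sigma(u).$$
A triangle is \emph{split} if it is not contained in one part. Let $\gamma$ be the sum of the following contributions:
\begin{itemize}
\item[(G1)] $1$ for each inner plain vertex that has a neighbor in another part;
\item[(G2)] $1$ for each bounded face of degree at least $5$ whose vertices are not all in one part;
\item[(G3)] $1$ for each split weak triangle, and $2$ for each other split triangle;
\item[(G4)] $1$ for each triangle inside a part $Y_j$ that is weak for $c_j$ but not for $c$.
\end{itemize}

\begin{lemma}\label{peel}
Every peeling from $S$ satisfies $\rho(S)-\rho(V)\ge m+\sigma+\gamma$. In particular, $\rho(S)\ge m+\sigma+\gamma$.
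\end{lemma}

\proof Each edge between two parts is counted exactly once in $\sum_u d^-(u)$. So (\ref{rho2}) gives
$$\rho(V)=\sum_{j=0}^m\rho(G[Y_j],c_j)-\sigma-\Delta,\qquad\text{where}\quad
\Delta=\mu(G,c)-\sum_{j=0}^m\mu(G[Y_j],c_j).$$
By (\ref{part}), it is enough to show that $\Delta\ge\gamma$.

All parts are closed. Hence a vertex with a neighbor in another part is outer in its own part. In particular, every vertex of a split triangle is outer in its part. So a vertex that is inner and plain in its part is also inner and plain in $G$, and each vertex in (G1) contributes $1$ to $\Delta$.

The bounded faces of the parts are distinct bounded faces of $G$, and each remaining bounded face $f$ of $G$ contributes $d(f)-4$. This covers (G2). The contribution is negative only if $f$ is bounded by a split triangle, in which case it is $-1$.

A split triangle bounds at most one bounded face. Through the term $3t-h$ it contributes $2$ if it is weak and $3$ otherwise. After subtracting $1$ for its face, this covers (G3). Finally, a triangle inside a part contributes $1$ if it is counted in (G4), and $0$ otherwise. \qed

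\begin{observation}\label{gain}
Let $u\in Y_j$ have a neighbor in an earlier part.

\noindent{\rm(a)} If $u$ is saturated, then $\sigma(u)\ge d^-(u)$.

\noindent{\rm(b)} If $u$ receives an offer in step $j$, then $\sigma(u)\ge1$.

\noindent{\rm(c)} If $u$ receives no offer in step $j$ and lies in a triangle $T$ that is not weak, then either $T$ contributes to $\gamma$ or $\sigma(u)\ge2$.
\end{observation}

\proof Parts (a) and (b) follow from the definition of $c_j$. In (c), the triangle $T$ is counted in (G3) unless $T\subseteq Y_j$. In that case, either $u$ loses one of its three colors and $T$ is counted in (G4), or $\tau_j(u)=\tau(u)$. \qed

\subsection{Reducible configurations of $G$}

We begin with the vertices of triangles.

\begin{lemma}\label{tri}
Every vertex $v$ of a triangle has $\tau(v)\ge5$. In particular, $G$ has no weak triangle, and every vertex with $\tau\le4$ is outer and plain.
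\end{lemma}

\proof Suppose that a triangle $T=vyz$ has $\tau(v)\le4$. Among its vertices with $\tau\le4$, choose $v$ with $|L(v)|$ least. Put $r=1$ if $T$ is weak and $r=2$ otherwise. Then $v$ is outer and $|L(v)|\le r+1$. In any peeling that splits $T$, we have $m\ge1$ and $T$ contributes $r$ to $\gamma$.

If $v$ is saturated, then $\rho(\{v\})=|L(v)|-1\le r$, and a peeling from $\{v\}$ contradicts Lemma~\ref{peel}. So $v$ has a color of capacity $2$. We claim the following.

\medskip\noindent
$(*)$ \emph{If $U$ is connected, $v\in U$ and $y,z\notin\cl(U)$, then $G[U]$ has a $c$-coloring in which $v$ has a color of capacity $2$ that appears on none of its neighbors.}
\medskip

To see this, lower every positive capacity of $v$ by one. A coloring of $G[U]$ for the new capacities is as required. If there is none, then $U$ contains a set $X$ that is critical for the new capacities, and $v\in X$. By the minimality of $G$ and Observation~\ref{closure},
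$$\rho(\cl(X))\le\rho(X)\le-1+|L(v)|\le r.$$
But $\cl(X)\subseteq\cl(U)$, so a peeling from $\cl(X)$ splits $T$. Lemma~\ref{peel} then gives $\rho(\cl(X))\ge r+1$, a contradiction. This proves $(*)$.

Now take a peeling from $\{v\}$. In every step $j$ with $y,z\notin\cl(U_{j-1})$, use the coloring given by $(*)$ and let $v$ make an offer to $\{y,z\}$. Since $\rho(\{v\})\le3$, it suffices to prove that $m+\sigma+\gamma\ge4$. The triangle $T$ contributes at least $1$. Let $Y_j$ be the first part that meets $\{y,z\}$.

\medskip
{\bf Case 1.} An offer is made in step $j$. We apply Observation~\ref{gain}(b). If $y,z\in Y_j$, then $\sigma\ge2$ and $m\ge1$. Otherwise $\sigma\ge1$ and $m\ge2$. In both cases we are done.

\medskip
{\bf Case 2.} No offer is made in step $j$. Then $j\ge2$, and the edge $yz$ lies in a bounded face of $G[U_{j-1}]$. The connected set $Y_j$ lies in the same face, so all its vertices are inner in $G$. We are done if $m\ge3$. So assume that $m=j=2$, and hence $y,z\in Y_2$.

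Suppose that some $u\in Y_2\setminus\{y,z\}$ has a neighbor in $U_1$. If $u$ is plain, it is counted in (G1). Otherwise $u$ lies in a triangle $T'\ne T$. Either $T'$ is split and is counted in (G3), or $T'\subseteq Y_2$, in which case $T'$ is not weak and Observation~\ref{gain}(c) applies. Each possibility supplies the missing unit.

We may therefore assume that $\tau_2(u)=6$ for all $u\in Y_2\setminus\{y,z\}$. The vertices $y$ and $z$ are outer and plain in $G[Y_2]$. Being outer, they belong to the critical set $X_2$, so each of them retains a color. This color has capacity $2$, because $\tau(y)=\tau(z)=6$ and no offer was made. Now (\ref{rho}) gives
$$\rho(G[Y_2],c_2)\ge4+2+2-4-4=0,$$
contrary to (\ref{part}). \qed

Call a vertex \emph{ordinary} if it is outer, plain and not saturated. For an outer plain vertex $v$, let $a(v)$ be the number of neighbors of $v$ that are not ordinary, plus the number of bounded faces of degree at least $5$ incident with $v$.

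\begin{lemma}\label{local}
Every outer plain vertex $v$ satisfies $a(v)\le\tau(v)-2$. Moreover, $a(v)\le\tau(v)-3$ in each of the following cases.

\noindent{\rm(B1)} $v$ is not saturated and has an ordinary neighbor $x$.

\noindent{\rm(B2)} $v$ has an ordinary neighbor $x$ with $c(x,\alpha)\le1$ for some $\alpha\in L(v)$.

\noindent{\rm(B3)} $v$ has a saturated neighbor $x$ with $c(x,\alpha)=0$ for some $\alpha\in L(v)$.
\end{lemma}

\proof Take a peeling from $\{v\}$. Each face counted by $a(v)$ is counted in (G2). A neighbor of $v$ that is not ordinary is inner and plain, or saturated, or in a triangle. It accounts for at least one unit of $\sigma+\gamma$, by (G1), Observation~\ref{gain}(a) or Observation~\ref{gain}(c), respectively. Here we use that no triangle is weak. These units are distinct, since two neighbors of the plain vertex $v$ cannot lie in one triangle. Lemma~\ref{peel} gives $\tau(v)-1\ge m+a(v)$, and $m\ge1$. This proves the first assertion.

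For the second, we specify step $1$. In case (B1), give $v$ a color of capacity $2$ and let it make an offer to $\{x\}$. In cases (B2) and (B3), give $v$ the color $\alpha$. If $x\notin Y_1$, then $m\ge2$. If $x\in Y_1$, then $\sigma(x)\ge1$ in cases (B1) and (B2), where $x$ has not been counted so far. In case (B3) we get $\sigma(x)=2$, of which only one unit has been counted. So we always gain one more unit. \qed

\begin{lemma}\label{two}
Every vertex $v$ satisfies $d(v)\ge|L(v)|\ge2$.
\end{lemma}

\proof Suppose that $|L(v)|=1$. By Lemma~\ref{tri}, $v$ is outer and plain. Lemma~\ref{local} forces $\tau(v)=2$ and $a(v)=0$. Then $v$ is not saturated and has an ordinary neighbor, so (B1) gives $a(v)\le-1$, which is absurd. \qed

\begin{lemma}\label{ear}
$G$ contains neither of the following.

\noindent{\rm(C1)} A vertex $v$ of degree $2$ and type $(2,1,0)$.

\noindent{\rm(C2)} A $4$-cycle $yvxz$ with $d(v)=d(x)=2$, where $v$ has type $(1,1,0)$ and $L(x)=L(v)$.
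\end{lemma}

\proof Write $L(v)=\{1,2\}$. In (C1), let $c(v,1)=2$, let $y,z$ be the neighbors of $v$, and put $W=\{v\}$ and $\beta=1$. In (C2), put $W=\{v,x\}$ and $\beta=2$. The vertices of $W$ are outer and plain and have degree $2$, so $y$ and $z$ are outer too. Obtain $c'$ from $c$ by lowering each of $c(y,1)$ and $c(z,\beta)$ by one, if it is positive.

Every $c'$-coloring of $G-W$ extends to a $c$-coloring of $G$. In (C1), if $y$ or $z$ has color $1$, then it can accept one more neighbor of that color. So we color $v$ with $2$ if both $y$ and $z$ have color $1$, and with $1$ otherwise. In (C2), the adjacent vertices $y$ and $z$ cannot both have color $1$, nor can they both have color $2$. Hence one of the two proper colorings of the edge $vx$ with the colors $1$ and $2$ conflicts with neither $y$ nor $z$.

It follows that some set $X\subseteq V\setminus W$ is critical for $c'$, and $X$ meets $\{y,z\}$. By the minimality of $G$,
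$$\rho(X)\le-1+|X\cap\{y,z\}|.$$
If $X$ contains only one of $y$ and $z$, then $\rho(\cl(X))\le0$. But $\cl(X)$ avoids the outer vertex $v$, so $m\ge1$ in a peeling from $\cl(X)$. This contradicts Lemma~\ref{peel}.

So $y,z\in X$ and $\rho(X)\le1$. Adding $W$ to $X$ adds a path in the unbounded face of $G[X]$. This creates no triangle, and it creates one bounded face, whose degree is at least $4$. Hence $\mu$ does not decrease. The quantity $\sum(\tau-1)-2|E|$ changes by $2-4=-2$ in (C1), and by at most $1+3-6=-2$ in (C2). By (\ref{rho2}) and Observation~\ref{closure},
$$\rho(\cl(X\cup W))\le\rho(X\cup W)\le-1,$$
which again contradicts Lemma~\ref{peel}. \qed

\subsection{Discharging procedure}

Let $G_0$ be the subgraph of $G$ induced by the outer vertices. It is connected and outerplane, and by Lemma~\ref{two} it has minimum degree at least $2$. We choose a cycle $C$ bounding a bounded face of $G_0$, and a set $Z$ consisting of one vertex or two consecutive vertices of $C$, such that every vertex of
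$$R=V(C)\setminus Z$$
has degree $2$ in $G_0$. To find them, take an end-block of $G_0$. If it is a cycle, let $C$ be this cycle and let $Z$ consist of its cut vertex, or of any of its vertices if there is no cut vertex. Otherwise the block has at least two bounded faces incident with exactly one chord. We let $C$ bound one of them and let $Z$ consist of the ends of its chord, choosing the face so that the cut vertex, if any, is not in $R$.

Each vertex of $R$ has exactly two outer neighbors, namely its neighbors on $C$. All its other neighbors are inner and lie inside $C$.

Let $P$ consist of $R$ and all vertices inside $C$, and put $S=V\setminus P$. Every edge between $P$ and $S$ has an end in $Z$. So $S$ is connected, and it is closed and contains an outer vertex. Let $t_1$ be the number of triangles meeting both $P$ and $S$. Let $R_0$ be the set of plain vertices of $R$, and let $q$ be the number of edges of $C$ joining $Z$ to a saturated vertex of $R$.

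We compare $\rho(V)$ with $\rho(S)$ by means of (\ref{rho}). Deleting $P$ shortens the outer walk by $|V(C)|$ if $|Z|=1$, and by $|V(C)|-2$ if $|Z|=2$. In both cases it shortens it by at least $|R|$. The outer vertices of $G[S]$ are the outer vertices of $G$ not in $R$, and at most $2t_1$ of them become plain. There are no weak triangles, and $\tau(v)\ge5$ for $v\in R\setminus R_0$. Therefore
$$\rho(V)-\rho(S)\ \ge\ |R|+|R_0|-2t_1-\sum_{v\in R}\bigl(6-\tau(v)\bigr)\ \ge\ \sum_{v\in R_0}\bigl(\tau(v)-4\bigr)-2t_1 .$$
On the other hand, a peeling from $S$ has $m\ge1$. It has $\gamma\ge2t_1$ by (G3), and $\sigma\ge q$ by Observation~\ref{gain}(a). So Lemma~\ref{peel} gives $\rho(V)-\rho(S)\le-1-2t_1-q$. Combining the two inequalities, we obtain
\begin{equation}\label{total}
\sum_{v\in R_0}\bigl(\tau(v)-4\bigr)+q\le-1 .
\end{equation}

Give each $v\in R_0$ the weight $\omega(v)=\tau(v)-4$, and give weight $1$ to each of the $q$ edges. We move weight according to two rules.

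\medskip
\noindent(R1) Each of the $q$ edges sends $1$ to its saturated end in $R$.

\noindent(R2) Each vertex of $R_0$ that is not saturated sends $1$ to each saturated neighbor in $R$.
\medskip

The edges end with weight $0$. We show that the new weight $\omega^*(v)$ is nonnegative for every $v\in R_0$, which contradicts (\ref{total}). By Lemma~\ref{two}, it suffices to consider the cases below.

\medskip
{\bf Case} $v$ is saturated. If $v$ has type $(1,1,0)$, then $a(v)=0$ by Lemma~\ref{local}. So $v$ has no inner neighbor, and $d(v)=2$. If $v$ has type $(1,1,1)$, then $d(v)\ge3$, so $v$ has an inner neighbor, while $a(v)\le1$. For both types, $a(v)=\tau(v)-2$ and both neighbors of $v$ on $C$ are ordinary. Thus $v$ receives $1$ from each side, by (R1) or (R2), and $\omega^*(v)=\tau(v)-2\ge0$.

Since $a(v)=\tau(v)-2$, condition (B2) fails at $v$. We record this for the remaining cases:

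\medskip\noindent
$(**)$ \emph{If $x\in R$ is saturated and $u$ is a neighbor of $x$ on $C$, then $c(u,\alpha)=2$ for all $\alpha\in L(x)$.}
\medskip

In particular, a vertex that sends weight to a vertex of type $(1,1,1)$ has $\tau=6$.

\medskip
{\bf Case} $v$ has type $(2,1,0)$. By (C1) we have $d(v)\ge3$, so $v$ has an inner neighbor. As $a(v)\le1$, its neighbors on $C$ are ordinary. Then (B1) gives $a(v)\le0$, a contradiction. So this case does not occur.

\medskip
{\bf Case} $\tau(v)=4$. We show that $v$ sends nothing, so that $\omega^*(v)=0$. Suppose that $v$ has a saturated neighbor $x\in R$. By $(**)$, the vertex $x$ has type $(1,1,0)$ and $L(v)=L(x)$. As shown above, $d(x)=2$ and $a(x)=0$.

If $d(v)\ge3$, then $v$ has an inner neighbor as well as the saturated neighbor $x$. So $a(v)=2$ by Lemma~\ref{local}, and the other neighbor of $v$ on $C$ is ordinary. This contradicts (B1).

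Hence $d(v)=2$. The face inside $C$ incident with the edge $vx$ has degree at most $4$, because $a(x)=0$. Since $x$ is plain, this face is bounded by a $4$-cycle. This contradicts (C2).

\medskip
{\bf Case} $\tau(v)=5$. Here $d(v)\ge|L(v)|=3$, so $v$ has an inner neighbor. Suppose that $v$ has two saturated neighbors in $R$. Then $a(v)\ge3$. By $(**)$, these neighbors have type $(1,1,0)$, so each of them lacks a color of $L(v)$. Now (B3) gives $a(v)\le2$, a contradiction. Thus $v$ sends at most $1$, and $\omega^*(v)\ge1-1=0$.

\medskip
{\bf Case} $\tau(v)=6$. The vertex $v$ has at most two neighbors in $R$, so $\omega^*(v)\ge2-2=0$.

\medskip
This proves Theorem~\ref{crit}, and with it Theorems~\ref{main} and~\ref{ext}. \qed

\end{document}
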